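\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem*{rems*}{Remarks}
\numberwithin{equation}{section}
\newcommand{\cn}{\mathcal N}
\newcommand{\ck}{\mathcal K}
\newcommand{\cf}{\mathcal F}
\newcommand{\cm}{\mathcal M}
\newcommand{\real}{\mathbb R}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sfl}{\operatorname{sf}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Spectral flow by polygonal approximation]
{Spectral flow, eta invariants and the JLO cocycle\\ by polygonal approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Carey--Phillips integral formula for spectral
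flow in a semifinite von Neumann algebra. A path joining two symmetries is
approximated in operator norm by polygons which move only in a corner of
finite trace. On each polygon the formula holds exactly, by the chain rule for
polynomials. Path independence of the integral is a consequence, so there is
no need to prove that a one-form is closed, to use double operator integrals
or to construct a winding number. We deduce the unbounded formula with its eta
invariant correction terms, the finitely summable formula, and the expression
for spectral flow in terms of the JLO cocycle.
\end{abstract}

\maketitle

\section{\bf INTRODUCTION}

Singer's remarks on the eta invariant \cite{Si} led to the idea of computing
spectral flow by integrating a one-form. Getzler \cite{G} did this for
$\theta$-summable operators on Hilbert space. Carey and Phillips
\cite{CP1,CP2} did it in a semifinite von Neumann algebra $(\cn,\tau)$, where
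the spectrum may be continuous near zero and spectral flow, as defined by
Phillips \cite{Ph}, is a real number.

The principal result of \cite{CP2}, from which its unbounded formulae are
derived, is Theorem 5.7 of that paper. Fix $r\geq0$ and $0<q\leq1$, and put
$$h_{r,q}(x)=|1-x^2|^{-r}e^{-|1-x^2|^{-1/q}},\qquad h_{r,q}(\pm1)=0,\qquad
C_{r,q}=\int_{-1}^1h_{r,q}(x)\,dx.$$
The theorem concerns a piecewise $C^1$ path $\{F_t\}$ in an affine space
$\cm_q$ of bounded self-adjoint Breuer--Fredholm operators, which we define in
Section 2. It asserts that
\begin{equation}\label{main}
\sfl(F_a,F_b)=\frac1{C_{r,q}}\int_a^b\tau\big(\dot F_t\,h_{r,q}(F_t)\big)\,dt
+\gamma_{r,q}(F_b)-\gamma_{r,q}(F_a),
\end{equation}
where $\gamma_{r,q}(F)$ is the same normalized integral taken along a path
from $F$ to $\sign(F)$. Our purpose is to give an elementary proof of this
theorem in its full generality.

The proofs known to us follow one of two routes. The first begins by showing
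that the one-form $X\mapsto\tau(Xh(F))$ is closed, and then evaluates it on a
convenient path. In \cite{CP2} closedness is obtained from Cauchy integrals on
unbounded contours. Azamov, Carey and Sukochev \cite{ACS} and Carey, Potapov
and Sukochev \cite{CPS} use double operator integrals instead, and allow many
more weights $h$. The second route, due to Wahl \cite{W1,W2}, expresses
spectral flow as a winding number. In the semifinite case one has to construct
this number, prove its homotopy invariance, identify it with Phillips'
spectral flow and differentiate functions of the path in the trace ideal. The
papers \cite{CPS,W1,W2} also treat paths more general than those of
\cite{CP2}, which we do not consider.

Our proof rests on two observations. First, if $h$ vanishes near $\pm1$, then
$\int\tau(\dot F_th(F_t))\,dt$ depends continuously on the path and its
derivative in the \emph{operator norm}. Second, in this norm a path of compact
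perturbations of a symmetry is a limit of polygons which move only under a
projection of finite trace. Along such a polygon the integrand is the
derivative of a trace, by cyclicity and the Weierstrass theorem. Thus the only
functions of an operator that are differentiated in the proof of \eqref{main}
are powers. Neither homotopy invariance nor additivity of the index is used,
and $h$ need only be continuous.

Several ingredients are borrowed. Extending a path so that it ends at
symmetries is the device of \cite{CP1,CP2}. Cutting off the weight, and
writing the correction terms by means of a primitive of the weight, are done
in \cite{W1,CPS}. Our Lemma \ref{cont} is a version of a continuity lemma in
\cite[Section 3]{CPS}, which builds on \cite{ACS}. A finite projection
commuting with two symmetries is used in \cite[Section 4]{W2}, following
\cite[Section 5]{BCP}, to treat the straight line between them, and
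approximation by trace-class loops serves in \cite{W2} to define the winding
number. The closest precedent is \cite{W1}, where the type $I$ formula is
reduced to matrices and then to polynomials. That reduction uses moving
spectral projections and so requires gaps in the spectrum. The contribution
here is to approximate the path in the integral itself, which requires no gaps
and gives the whole formula in one step.

Section 2 fixes the notation. Section 3 writes the relative index of two
projections as a trace, and Section 4 contains the polygon argument. Formula
\eqref{main} follows in Section 5. The two trace-norm estimates used along the
way are proved in Appendix A, and with them the proof of the main theorem is
complete.

The remaining sections recover the applications in \cite{CP2}. In Section 6 we
pass to unbounded operators. This step is now short, since the bounded
transform has to be differentiable only in operator norm and no limit $q\to1$
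is needed. In Section 7 we identify the correction terms with truncated eta
invariants, and in Section 8 we obtain the JLO formula. No result of the papers
just discussed is assumed anywhere.

\section{\bf DEFINITIONS AND NOTATIONS}

\subsection{\bf Traces And Singular Values}

Let $\cn$ be a von Neumann algebra with a faithful normal semifinite trace
$\tau$, and write $\|T\|_1=\tau(|T|)$. We call a projection $E$ {\bf finite}
if $\tau(E)<\infty$, and we put $E^\perp=1-E$. The finite projections generate
a norm-closed ideal $\ck$. A {\bf symmetry} is a self-adjoint unitary. The
singular values of $T\in\cn$ are
$\mu_s(T)=\inf\{\|TE\|:\tau(E^\perp)\leq s\}$.

Besides cyclicity of $\tau$ and the inequalities
$|\tau(AT)|\leq\|AT\|_1\leq\|A\|\,\|T\|_1$, we use the following standard
facts; see \cite{FK}, and in particular Lemma 2.5 and Corollary 2.8 there for
(T3).

\begin{itemize}
\item[(T1)] The left and right supports of an operator have the same trace, by
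polar decomposition. Consequently $\tau(E\vee E')\leq\tau(E)+\tau(E')$, and
$\tau(E')\leq\tau(E)$ whenever $E'\wedge E^\perp=0$.
\item[(T2)] $T\in\ck$ if and only if $\chi_{(\delta,\infty)}(|T|)$ is finite
for every $\delta>0$, or equivalently $\mu_s(T)\to0$ as $s\to\infty$.
\item[(T3)] $\mu_{s+t}(S+T)\leq\mu_s(S)+\mu_t(T)$ and
$\mu_s(AT)\leq\|A\|\mu_s(T)$. If $f$ is continuous and increasing on
$[0,\infty)$ with $f(0)=0$, then $\mu_s(f(|T|))=f(\mu_s(T))$ and
$\tau(f(|T|))=\int_0^\infty f(\mu_s(T))\,ds$.
\item[(T4)] If $T$ is self-adjoint and affiliated with $\cn$, then
$\nu_T(\Omega)=\tau(\chi_\Omega(T))$ is a Borel measure, and
$\tau(f(T))=\int f\,d\nu_T$ for bounded Borel $f$ which are non-negative or
integrable. In particular, if $f(T)$ is trace class, $|f_m|\leq|f|$ and
$f_m\to f$ pointwise, then $\|f_m(T)-f(T)\|_1\to0$.
\end{itemize}

\subsection{\bf Spectral Flow}

Let $\cf=\{F=F^*\in\cn:1-F^2\in\ck\}$. For $F\in\cf$ put $\tilde F=\sign(F)$,
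with the convention $\sign(0)=1$. Since $|\tilde F+F|\geq1$,
\begin{equation}\label{tilde}
\tilde F-F=(1-F^2)(\tilde F+F)^{-1}\in\ck.
\end{equation}

\begin{defn*}
A path $\{F_t\}_{t\in[a,b]}$ in $\cf$ is {\bf admissible} if it is piecewise
$C^1$ in operator norm and $F_t-F_a\in\ck$ for all $t$.
\end{defn*}

If $P$ and $Q$ are projections with $Q-P\in\ck$, then the index of $PQ$, as an
operator from the range of $Q$ to the range of $P$, is by definition
$$\ind(PQ)=\tau(Q\wedge P^\perp)-\tau(P\wedge Q^\perp).$$
Put $P_t=\chi_{[0,\infty)}(F_t)$. Phillips \cite{Ph} (see also \cite{BCP})
defines spectral flow as $\sum_j\ind(P_{t_{j-1}}P_{t_j})$, for any partition on
whose intervals $P_t$ varies little modulo $\ck$. On an admissible path $P_t$
is constant modulo $\ck$ by \eqref{tilde}, so the definition reads
\begin{equation}\label{sf}
\sfl(F_a,F_b)=\ind(P_aP_b).
\end{equation}
With this order of the factors, upward crossings of zero count positively.

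\subsection{\bf The Spaces $\cm_q$}

For $0<p\leq1$, let $Li_0^p\subseteq\ck$ be the ideal of those $T$ with
$\mu_s(T)=o((\log s)^{-p})$. Its norm, which dominates the operator norm, is
$$\|T\|_{Li^p}=\sup_{s>0}\left(
\frac{\int_0^s\mu_x(T)^{1/p}\,dx}{\int_0^s(\log(x+e))^{-1}\,dx}\right)^p.$$
Fix a self-adjoint $F_*\in\cn$ with $1-F_*^2\in Li_0^q$. The operator of a
$\theta_q$-summable pre-Breuer--Fredholm module has this property by
definition, and the algebra of the module plays no part in \eqref{main}.
Following \cite{CP2}, let
$$\cm_q=\{F_*+X:\ X=X^*\in Li_0^{q/2},\ F_*X+XF_*\in Li_0^q\},$$
with the norm $\|X\|_{Li^{q/2}}+\|F_*X+XF_*\|_{Li^q}$. If $F=F_*+X\in\cm_q$,
then
\begin{equation}\label{square}
1-F^2=(1-F_*^2)-(F_*X+XF_*)-X^2\in Li_0^q.
\end{equation}
Hence every piecewise $C^1$ path in $\cm_q$ is admissible. Also
$\tilde F-F\in Li_0^q$ by \eqref{tilde}, so that $\tilde F\in\cm_q$.

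\section{\bf THE RELATIVE INDEX AS A TRACE}

\begin{lemma}\label{index}
Let $P$ and $Q$ be projections with $Q-P\in\ck$, and let $0<\delta<1$. Then the
finite projection $E=\chi_{(\delta,\infty)}(|Q-P|)$ commutes with $P$ and $Q$,
and
$$\ind(PQ)=\tau\big((Q-P)E\big).$$
\end{lemma}

\begin{proof}[\bf Proof]
We have $P(Q-P)^2=P-PQP=(Q-P)^2P$, so $E$ commutes with $P$, and likewise with
$Q$. The projections $Q\wedge P^\perp$ and $P\wedge Q^\perp$ lie under $E$,
because $|Q-P|$ is the identity on their ranges. Therefore $PQE$ has right
support $QE-Q\wedge P^\perp$ and left support $PE-P\wedge Q^\perp$. These have
the same trace by (T1).
\end{proof}

\section{\bf THE SPECTRAL FLOW FORMULA, PATHS BETWEEN SYMMETRIES}

\begin{thm}\label{core}
Let $\{F_t\}_{t\in[0,1]}$ be an admissible path whose endpoints are symmetries,
$F_0=2P-1$ and $F_1=2Q-1$. Let $h:\real\to\real$ be continuous, with
$h(\pm1)=0$ and $\sup_t\|h(F_t)\|_1<\infty$. Then
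\begin{equation}\label{coreeq}
\int_0^1\tau\big(\dot F_t\,h(F_t)\big)\,dt=\ind(PQ)\int_{-1}^1h(x)\,dx.
\end{equation}
\end{thm}

If $h$ vanishes near $\pm1$, then by Lemma \ref{cont} the map $F\mapsto h(F)$
is continuous on $\cf$ from operator norm to trace norm. In that case the
bound on $\|h(F_t)\|_1$ is automatic.

\begin{proof}[\bf Proof]
Choose continuous functions $h_m$, each vanishing near $\pm1$, with
$|h_m|\leq|h|$ and $h_m\to h$ pointwise. By (T4) and dominated convergence,
\eqref{coreeq} for the $h_m$ implies \eqref{coreeq} for $h$. So we assume that
$h$ vanishes near $\pm1$.

\emph{The polygons.} Given $n\geq1$, put
$$X_j=F_{j/n}-F_0\in\ck,\qquad E_j=\chi_{(n^{-2},\infty)}(|X_j|),
\qquad 0\leq j\leq n.$$
Let $\{G_t\}$ be the path which is affine on each interval $[j/n,(j+1)/n]$ and
has vertices
$$G_{j/n}=F_0+X_jE_j.$$
Then $G_0=F_0$ and $\|G_{j/n}-F_{j/n}\|\leq n^{-2}$. So on each of these
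intervals $\dot G_t$ is within $2/n$ of $n(F_{(j+1)/n}-F_{j/n})$, which is the
mean value of $\dot F$ there. As $\dot F$ is piecewise continuous, we get
$\int_0^1\|\dot G_t-\dot F_t\|\,dt\to0$ as $n\to\infty$, and hence
$\sup_t\|G_t-F_t\|\to0$. By Lemma \ref{cont} and the compactness of $\{F_t\}$,
also $\sup_t\|h(G_t)-h(F_t)\|_1\to0$. Therefore
$$\int_0^1\tau\big(\dot G_th(G_t)\big)\,dt\longrightarrow
\int_0^1\tau\big(\dot F_th(F_t)\big)\,dt.$$
It remains to show that, for every $n$, the integral along $\{G_t\}$ equals the
right side of \eqref{coreeq}.

\emph{The integral along a polygon.} The projection
$Z=\bigvee_{j}(E_j\vee F_0E_jF_0)$ is finite by (T1) and (T2). It commutes with
$F_0$, since $F_0ZF_0=Z$. Moreover $G_t-F_0\in Z\cn Z$. Thus $Z$ commutes with
$G_t$ and $Z\dot G_t=\dot G_t$, and cyclicity of the trace gives
$\frac{d}{dt}\tau(ZG_t^m)=m\,\tau(\dot G_tG_t^{m-1})$ for $m\geq1$. Hence
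\begin{equation}\label{chain}
\int_0^1\tau\big(\dot G_tH'(G_t)\big)\,dt=\tau\big(Z(H(G_1)-H(G_0))\big)
\end{equation}
for every polynomial $H$. As $Z$ is finite, both sides are continuous under
locally uniform convergence of $H$ and $H'$. By the Weierstrass theorem,
\eqref{chain} therefore holds when $H$ is a primitive of $h$.

Now $X_n=2(Q-P)$, so Lemma \ref{index} applies to $E_n$, with
$\delta=1/(2n^2)$. Since $E_n$ commutes with $F_0$ and $F_1$, and
$G_1=F_0E_n^\perp+F_1E_n$, we have
$$H(G_1)-H(G_0)=\big(H(F_1)-H(F_0)\big)E_n=\big(H(1)-H(-1)\big)(Q-P)E_n.$$
Because $E_n\leq Z$, Lemma \ref{index} shows that the right side of
\eqref{chain} is $\ind(PQ)\int_{-1}^1h$.
\end{proof}

\section{\bf SPECTRAL FLOW FORMULAE, BOUNDED CASE}

We can now prove the main theorem.

\begin{thm}[{\it cf} Theorem 5.7 of \cite{CP2}]\label{bounded}
Let $r\geq0$ and $0<q\leq1$. For $F\in\cm_q$, the number
$$\gamma_{r,q}(F)=\frac1{C_{r,q}}\int\tau\big(\dot F_t\,h_{r,q}(F_t)\big)\,dt$$
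is the same for all piecewise $C^1$ paths in $\cm_q$ from $F$ to $\tilde F$.
Formula \eqref{main} holds for every piecewise $C^1$ path
$\{F_t\}_{t\in[a,b]}$ in $\cm_q$.
\end{thm}

\begin{proof}[\bf Proof]
By Lemma \ref{summ}, $\|h_{r,q}(F_t)\|_1$ is bounded along any continuous path
in $\cm_q$. So Theorem \ref{core} applies to any piecewise $C^1$ path in
$\cm_q$ which joins two symmetries. Two paths from $F$ to $\tilde F$ form a
loop based at $\tilde F$, and the integral around this loop is zero. This
proves the first assertion. For the second, apply Theorem \ref{core} to a path
which runs from $\tilde F_a$ to $F_a$, then along $\{F_t\}$, and then from
$F_b$ to $\tilde F_b$. After division by $C_{r,q}$, its integral is the right
side of \eqref{main}, and it equals $\ind(P_aP_b)=\sfl(F_a,F_b)$.
\end{proof}

\begin{rems*}
(1) By \eqref{sf}, the integral in \eqref{main} depends only on the endpoints.
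The integrand is continuous along lines by Lemma \ref{summ}, so the integral
from $F_*$ to $F$ has derivative $\tau(Xh_{r,q}(F))$ in the direction $X$. Thus
the one-form is exact.

(2) Let $u\in\cn$ be a unitary with $[F_*,u]\in Li_0^{q/2}$. Then
$uF_*u^*\in\cm_q$ by the identity in \eqref{square}. Using straight lines, we
see that $\gamma_{r,q}(uF_*u^*)=\gamma_{r,q}(F_*)$. So, with
$P=\chi_{[0,\infty)}(F_*)$, the normalized integral from $F_*$ to $uF_*u^*$
equals $\ind(P\,uPu^*)=\ind(PuP)$. This is Theorem 5.9 of \cite{CP2}.
\end{rems*}

For the applications we need the correction terms in closed form.

\begin{lemma}\label{segment}
Let $F\in\cf$ and $F_t=F+t(\tilde F-F)$ for $t\in[0,1]$. Let $h$ be continuous,
with $\sup_t\|h(F_t)\|_1<\infty$. Then
$$\int_0^1\tau\big(\dot F_th(F_t)\big)\,dt=\tau(k(F)),
\qquad\text{where}\quad k(x)=\int_x^{\sign x}h(y)\,dy.$$
\end{lemma}

\begin{proof}[\bf Proof]
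By (T4), the left side is the absolutely convergent integral
$$\int_0^1\int_{x\neq\pm1}(\sign x-x)\,h\big(x+t(\sign x-x)\big)\,d\nu_F(x)\,dt.$$
By (T2), $\nu_F$ is $\sigma$-finite on $\real\setminus\{\pm1\}$. So we may
integrate first in $t$, which gives $\int k\,d\nu_F$.
\end{proof}

Suppose that $h$ vanishes near $\pm1$. Attaching these segments to the two ends
of an arbitrary admissible path, we obtain from Theorem \ref{core}
\begin{equation}\label{explicit}
\sfl(F_a,F_b)\int_{-1}^1h=\int_a^b\tau\big(\dot F_th(F_t)\big)\,dt
+\tau(k(F_b))-\tau(k(F_a)).
\end{equation}

\section{\bf SPECTRAL FLOW FORMULAE, UNBOUNDED CASE}

From now on $D$ is a self-adjoint operator affiliated with $\cn$ such that
$(1+D^2)^{-1}\in\ck$, and $D_t=D+A_t$, where $\{A_t\}_{t\in[a,b]}$ is a
piecewise $C^1$ path of self-adjoint elements of $\cn$. Put
$\phi(x)=x(1+x^2)^{-1/2}$ and $F_t=\phi(D_t)$. By definition,
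$\sfl(D_a,D_b)=\sfl(F_a,F_b)$. As in \cite{BJ,CP1}, we study $F_t$ through an
integral of resolvents.

\begin{lemma}\label{transform}
The path $\{F_t\}$ is admissible. If $T\in\cn$ is a trace-class function of
$D_t$, then $\tau(\dot F_tT)=\tau(\dot A_t\,\phi'(D_t)T)$.
\end{lemma}

\begin{proof}[\bf Proof]
With $z_s=i\sqrt{1+s^2}$ we have $\re(x-z_s)^{-1}=x/(1+x^2+s^2)$, so
\begin{equation}\label{phi}
\phi(x)=\frac2\pi\int_0^\infty\re(x-z_s)^{-1}\,ds,\qquad
\phi'(x)=-\frac2\pi\int_0^\infty\re(x-z_s)^{-2}\,ds.
\end{equation}
Let $R_t=(D_t-z_s)^{-1}$, so that $\|R_t\|\leq(1+s^2)^{-1/2}$. Since
$(D-z_s)^{-1}\in\ck$, the resolvent identity gives $R_t\in\ck$. In particular
$1-F_t^2=(1+D_t^2)^{-1}\in\ck$.

The first integrand in \eqref{phi} has constant sign for each $x$. By the
spectral theorem and Fubini's theorem, that formula therefore holds weakly with
$D_t$ in place of $x$, where $\re S=(S+S^*)/2$. Subtracting,
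$$F_{t'}-F_t=-\frac2\pi\int_0^\infty\re\big(R_{t'}(A_{t'}-A_t)R_t\big)\,ds.$$
The integrand lies in $\ck$ and has norm at most $\|A_{t'}-A_t\|/(1+s^2)$.
Hence $F_{t'}-F_t\in\ck$, and by dominated convergence $\{F_t\}$ is piecewise
$C^1$, with
$$\dot F_t=-\frac2\pi\int_0^\infty\re(R_t\dot A_tR_t)\,ds.$$
As $T$ commutes with $R_t$ and $R_t^*$, we have
$\tau(\re(R_t\dot A_tR_t)T)=\tau(\dot A_t\re(R_t^2)T)$. The second formula in
\eqref{phi} completes the proof.
\end{proof}

\begin{thm}\label{unbounded}
Let $g\geq0$ be a continuous integrable function on $\real$, with $g(D_t)\in\cn$
and $\sup_t\|g(D_t)\|_1<\infty$. Put $\kappa(x)=\int_x^\infty g$ for $x\geq0$,
and $\kappa(x)=-\int_{-\infty}^xg$ for $x<0$. If $\kappa(D_a)$ and
$\kappa(D_b)$ are trace class, then
\begin{equation}\label{unb}
\sfl(D_a,D_b)\int_\real g=\int_a^b\tau\big(\dot A_t\,g(D_t)\big)\,dt
+\tau(\kappa(D_b))-\tau(\kappa(D_a)).
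\end{equation}
If instead $D_a$ and $D_b$ are conjugate by a unitary in $\cn$, then
\eqref{unb} holds with the last two terms omitted.
\end{thm}

\begin{proof}[\bf Proof]
Suppose first that $g$ has compact support. Define $h$ on $(-1,1)$ by
$h(\phi(x))\phi'(x)=g(x)$, and let $h=0$ elsewhere. Then $h$ is continuous and
vanishes near $\pm1$. Also $\int h=\int g$ and $k\circ\phi=\kappa$. So Lemma
\ref{transform}, with $T=h(F_t)$, turns \eqref{explicit} into \eqref{unb}.

In general, take compactly supported continuous $g_m\geq0$ increasing to $g$.
The corresponding functions $\kappa_m$ satisfy $|\kappa_m|\leq|\kappa|$ and
$\kappa_m\to\kappa$. Pass to the limit by (T4) and dominated convergence. When
the endpoints are conjugate, the terms $\tau(\kappa_m(D_b))$ and
$\tau(\kappa_m(D_a))$ cancel before the limit is taken.
\end{proof}

The next estimate verifies the hypothesis on $g(D_t)$ in the cases of interest.

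\begin{lemma}\label{perturb}
Let $w\geq0$ be continuous and decreasing on $(0,\infty)$, with limit $0$ at
infinity. If $A=A^*\in\cn$ and $c\geq(1+\|A\|)^2$, then
$$\tau\big(w(1+(D+A)^2)\big)\leq\tau\big(w((1+D^2)/c)\big).$$
\end{lemma}

\begin{proof}[\bf Proof]
Since $(D+A-i)^{-1}=\big(1-(D+A-i)^{-1}A\big)(D-i)^{-1}$, we have
$\mu_s((D+A-i)^{-1})\leq\mu_s(\sqrt c\,(D-i)^{-1})$. Apply (T3) with
$f(x)=w(x^{-2})$.
\end{proof}

\begin{cor}[{\it cf} Theorem 9.3 of \cite{CP2}]
Let $p>1$ and let $(1+D^2)^{-p/2}$ be trace class. If $D_a$ and $D_b$ are
conjugate by a unitary in $\cn$, then
$$\sfl(D_a,D_b)\int_\real(1+x^2)^{-p/2}\,dx
=\int_a^b\tau\big(\dot A_t(1+D_t^2)^{-p/2}\big)\,dt.$$
\end{cor}

\begin{proof}[\bf Proof]
Use Theorem \ref{unbounded}, and Lemma \ref{perturb} with $w(y)=y^{-p/2}$.
\end{proof}

\section{\bf ETA INVARIANTS}

\begin{defn*}
The operator $D$ is {\bf $\theta$-summable} if $e^{-tD^2}$ is trace class for
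all $t>0$. Its {\bf truncated eta invariant} is then, for $\epsilon>0$,
$$\eta_\epsilon(D)=\frac1{\sqrt\pi}\int_\epsilon^\infty
\tau\big(De^{-tD^2}\big)\,t^{-1/2}\,dt.$$
\end{defn*}

Convergence of this integral is shown in the next proof. We write $[\ker D]$
for the projection onto the kernel of $D$.

\begin{thm}[{\it cf} Corollary 8.10 of \cite{CP2}]\label{eta}
If $D$ is $\theta$-summable and $\epsilon>0$, then
\begin{align*}
\sfl(D_a,D_b)={}&\sqrt{\frac\epsilon\pi}\int_a^b
\tau\big(\dot A_te^{-\epsilon D_t^2}\big)\,dt
+\tfrac12\eta_\epsilon(D_b)-\tfrac12\eta_\epsilon(D_a)\\
&+\tfrac12\tau\big([\ker D_b]-[\ker D_a]\big).
\end{align*}
In particular, the integral depends only on the endpoints of the path.
\end{thm}

\begin{proof}[\bf Proof]
Let $g(x)=\sqrt{\epsilon/\pi}\,e^{-\epsilon x^2}$, so that $\int g=1$. By Lemma
\ref{perturb}, each $D_t$ is $\theta$-summable and $\|g(D_t)\|_1$ is bounded.
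From $(x+y)^2\geq x^2+y^2$ for $x,y\geq0$ we get
$|\kappa(x)|\leq\frac12e^{-\epsilon x^2}$. Hence Theorem \ref{unbounded}
applies.

Now $\kappa(0)=\frac12$. For $x\neq0$, the substitution $y=x\sqrt{t/\epsilon}$
in the integral defining $\kappa$ gives
$$\kappa(x)=\frac1{2\sqrt\pi}\int_\epsilon^\infty xe^{-tx^2}\,t^{-1/2}\,dt.$$
Integrate this against $\nu_{D_a}$. The integrand has constant sign for each
$x$, and $\kappa$ is $\nu_{D_a}$-integrable, so Fubini's theorem applies. It
shows that the integral defining $\eta_\epsilon(D_a)$ converges absolutely, and
that
$$\tau(\kappa(D_a))=\tfrac12\eta_\epsilon(D_a)+\tfrac12\tau([\ker D_a]).$$
The same holds for $D_b$.
\end{proof}

\begin{rems*}
Take $F_*=\phi(D)$. By (T3), $\theta$-summability gives
$s\exp(-t/\mu_s(1-F_*^2))\leq\tau(e^{-t(1+D^2)})$ for all $s,t>0$, so that
$1-F_*^2\in Li_0^1$. Since $h_{3/2,1}(\phi(x))\phi'(x)=e^{-1-x^2}$, Lemmas
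\ref{segment} and \ref{summ} give $\gamma_{3/2,1}(\phi(D))=\tau(\kappa(D))$,
where $\epsilon=1$. Thus the correction terms of Theorems \ref{bounded} and
\ref{eta} agree, as in Theorem 8.9 of \cite{CP2}.
\end{rems*}

\section{\bf SPECTRAL FLOW AND THE JLO COCYCLE}

Let $D$ be $\theta$-summable, and let $u\in\cn$ be a unitary such that
$u(\dom D)\subseteq\dom D$ and $[D,u]$ is bounded. Taking adjoints shows that
$u^*$ also preserves $\dom D$, with $[D,u^*]=-[D,u]^*$. Thus $u^*Du=D+B$, where
$B=u^*[D,u]\in\cn$. Let $\Delta_n=\{(t_0,\dots,t_n):t_j\geq0,\ \sum t_j=1\}$,
with the measure $dt=dt_1\cdots dt_n$, and put
$$J_k=\int_{\Delta_{2k+1}}\tau\big(u^*e^{-t_0D^2}[D,u]e^{-t_1D^2}[D,u^*]\cdots
[D,u]e^{-t_{2k+1}D^2}\big)\,dt.$$
Up to normalization, these are the values of the JLO cocycle \cite{JLO} on
$(u^*,u,\dots,u^*,u)$.

\begin{thm}[{\it cf} Theorem 10.8 of \cite{CP2}]
With these hypotheses,
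$$\sfl(D,u^*Du)=\frac1{\sqrt\pi}\sum_{k=0}^\infty(-1)^kk!\,J_k.$$
\end{thm}

The method, a change of path followed by a Duhamel expansion, is Getzler's
\cite{G} and is also that of \cite{CP2}. We carry it out with ungraded
$2\times2$ matrices, so that Theorem \ref{eta} itself justifies the change of
path. A commutator identity takes the place of the cocycle relation. The matrix
$L(0,s)$ below is, up to scaling and conventions, the spectral localizer of
Loring and Schulz-Baldes \cite{LS}.

\begin{proof}[\bf Proof]
Let $\tau_2$ be the trace induced by $\tau$ on $M_2(\cn)$. For $0\leq v\leq1$
and $s\geq0$ put
$$U=\begin{pmatrix}0&u^*\\u&0\end{pmatrix},\qquad
L(v,s)=\begin{pmatrix}D+vB&0\\0&-D\end{pmatrix}+sU.$$

\emph{The change of path.} By Theorem \ref{eta} in $M_2(\cn)$, the integral of
$\tau_2(\dot Le^{-L^2})$ around the boundary of $[0,1]\times[0,s_0]$ is zero.
By the same theorem in $\cn$, the integral along the side $s=0$ is
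$\sqrt\pi\,\sfl(D,u^*Du)$, since the correction terms cancel.

The operator $L(1,0)=u^*Du\oplus(-D)$ anticommutes with $U$. Hence
$L(1,s)^2=(u^*D^2u\oplus D^2)+s^2$ is diagonal, while $U$ is off-diagonal, and
the integrand vanishes on the side $v=1$. On the side $s=s_0$, Lemma
\ref{perturb} with $c=(1+\|B\|)^2$ bounds the integrand by
$$\|B\|\,\tau_2\big(e^{1-(1+L(1,s_0)^2)/c}\big)
\leq2\|B\|\,e^{1-s_0^2/c}\,\tau\big(e^{-D^2/c}\big),$$
which tends to zero as $s_0\to\infty$. Writing $L=L(0,s)$, we conclude that
\begin{equation}\label{side}
\sqrt\pi\,\sfl(D,u^*Du)=\int_0^\infty\tau_2\big(Ue^{-L^2}\big)\,ds.
\end{equation}

\emph{Reduction to one matrix entry.} Let $\sigma=1\oplus(-1)$. Then
$[\sigma,L]=2s\sigma U$ on $\dom L$, so by cyclicity
$$2s\,\tau_2\big(\sigma Ue^{-L^2}\big)
=\tau_2\big(e^{-L^2/2}\sigma Le^{-L^2/2}\big)
-\tau_2\big(Le^{-L^2/2}\sigma e^{-L^2/2}\big)=0.$$
For $s>0$ we may therefore replace $U$ by $U+\sigma U$ in \eqref{side}. The
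integrand becomes $2\tau\big(u^*(e^{-L^2})_{21}\big)$.

\emph{The Duhamel expansion.} Comparing quadratic forms on $\dom L$ gives
$$L^2=\Lambda+sV+s^2,\qquad\Lambda=D^2\oplus D^2,\qquad
V=\begin{pmatrix}0&[D,u^*]\\-[D,u]&0\end{pmatrix}.$$
Since $V$ is bounded, iteration of Duhamel's formula yields the norm convergent
series
$$e^{-L^2}=e^{-s^2}\sum_{n=0}^\infty(-s)^n\int_{\Delta_n}
e^{-t_0\Lambda}Ve^{-t_1\Lambda}\cdots Ve^{-t_n\Lambda}\,dt.$$
By H\"older's inequality \cite[Theorem 4.2]{FK}, with the exponent $1/t_j$ for
the factor $e^{-t_j\Lambda}$, the $n$th integral has trace norm at most
$\|V\|^n\tau_2(e^{-\Lambda})/n!$. So the series also converges in trace norm.
Only odd $n=2k+1$ contribute to the $(2,1)$ entry, and each such term contains
$k+1$ factors $-[D,u]$. Hence
$$2\tau\big(u^*(e^{-L^2})_{21}\big)
=\sum_{k=0}^\infty(-1)^k\,2s^{2k+1}e^{-s^2}J_k.$$
Finally, $\int_0^\infty2s^{2k+1}e^{-s^2}\,ds=k!$. The H\"older bound gives
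$\sum_kk!\,|J_k|<\infty$, so we may integrate term by term in \eqref{side}.
\end{proof}

\appendix

\section{\bf TWO TRACE-NORM ESTIMATES}

These lemmas use only the material of Section 2.

\begin{lemma}\label{cont}
Let $h:\real\to\real$ be continuous and vanish near $\pm1$. Then $h(F)$ is trace
class for $F\in\cf$, and $F\mapsto h(F)$ is continuous on $\cf$ from operator
norm to trace norm.
\end{lemma}

\begin{proof}[\bf Proof]
Choose $\delta>0$ such that $h(x)=0$ when $|1-x^2|\leq2\delta$. Fix $F\in\cf$.
The projection $E=\chi_{(\delta,\infty)}(|1-F^2|)$ is finite, and $h(F)=h(F)E$.
Let $G\in\cf$ satisfy $\|G^2-F^2\|<\delta$, and put
$E'=\chi_{[2\delta,\infty)}(|1-G^2|)$, so that $h(G)=h(G)E'$. As
$\|(1-G^2)E^\perp\|<2\delta$, we have $E'\wedge E^\perp=0$. By (T1),
$\tau(E\vee E')\leq2\tau(E)$, and therefore
$$\|h(G)-h(F)\|_1\leq2\tau(E)\,\|h(G)-h(F)\|.$$
The right side tends to zero as $G\to F$, by norm continuity of the continuous
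functional calculus.
\end{proof}

The second lemma is the only place where the particular form of $h_{r,q}$, or
of the norm on $\cm_q$, matters.

\begin{lemma}\label{summ}
If $\{F_t\}_{t\in[a,b]}$ is a continuous path in $\cm_q$, then
$t\mapsto h_{r,q}(F_t)$ is bounded and continuous in trace norm.
\end{lemma}

\begin{proof}[\bf Proof]
We first check that the estimate $\mu_s(T)=o((\log s)^{-p})$ is uniform on
compact subsets of $Li_0^p$. For large $s$ we have
$\int_0^s(\log(x+e))^{-1}dx\leq2s/\log s$. Since $\mu_x(T)$ decreases in $x$,
this gives $\mu_s(T)\leq2\|T\|_{Li^p}(\log s)^{-p}$. If $T_1,\dots,T_m$ is a
$\delta$-net for the compact set, then by (T3) every $T$ in the set satisfies
$$\mu_{2s}(T)\leq\max_j\mu_s(T_j)+2\delta(\log s)^{-p}.$$
As $\delta$ is arbitrary, the uniformity follows.

Write $F_t=F_*+X_t$. By \eqref{square} and (T3),
$$\mu_{3s}(1-F_t^2)\leq\mu_s(1-F_*^2)+\mu_s(F_*X_t+X_tF_*)+\mu_s(X_t)^2,$$
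and the right side is $o((\log s)^{-q})$ uniformly in $t$. So there is an
$s_0>1$ such that $\mu_s(1-F_t^2)\leq(8\log s)^{-q}$ for all $s\geq s_0$ and
all $t$.

Put $S_t=h_{r,q}(F_t)^{1/2}$. There is a constant $c$ such that
$h_{r,q}(x)^{1/2}\leq c\exp(-\frac14|1-x^2|^{-1/q})$ for all $x$, so (T3) gives
$$\|S_t\|_1\leq c\Big(s_0+\int_{s_0}^\infty s^{-2}\,ds\Big).$$
Thus $S_t$ is bounded in trace norm, and it is continuous in operator norm.
Both assertions follow, since $h_{r,q}(F_t)=S_t^2$ and
$S_t^2-S_{t'}^2=S_t(S_t-S_{t'})+(S_t-S_{t'})S_{t'}$.
\end{proof}

\end{document}
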